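\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Err}{\mathcal E}
\newcommand{\Wip}{\mathrm A^1_+}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Exact rates in semigroup approximation]
{Exact rates and best constants in the approximation of operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the worst-case error of the approximation $g^n(tA/n)x\to e^{-tA}x$, $x\in\dom(A^\alpha)$, over all bounded $C_0$-semigroups on Banach spaces. For completely monotone $g$ we give an explicit two-sided estimate, with absolute constants and no assumption on $g''(0)$. If $g''(0)<\infty$, we find the best constant in the estimate of Gomilko, Kosowicz and Tomilov for every $\alpha\in(0,2)$. We also prove a two-sided estimate without complete monotonicity, for all $\alpha>0$. For holomorphic semigroups and completely monotone $g$, the uniform error on each non-constant orbit is comparable with the scalar error $g^n(1/n)-e^{-1}$.
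\end{abstract}

\maketitle

\section{Introduction}

Exponential formulas recover a $C_0$-semigroup from simpler functions of its generator, and their error estimates underlie the time discretisation of evolution equations. The best known example is Euler's formula $(1+tA/n)^{-n}x\to e^{-tA}x$. It has the form
\[
g^n(tA/n)x\to e^{-tA}x,\qquad n\to\infty,
\]
and so do the formulas of Yosida, Dunford--Segal and Kendall, if $g$ may depend on $t$. Rational functions $g$ were studied by Hersh and Kato \cite{HK}, Brenner and Thom\'ee \cite{BT} and Kov\'acs \cite{Ko}. A probabilistic theory was developed by Chung \cite{Ch} and Pfeifer \cite{Pf}. Extending \cite{GT}, Gomilko, Kosowicz and Tomilov \cite{GKT} gave a unified treatment of completely monotone $g$.

To describe their results, let $\Wip$ be the algebra of Laplace transforms of bounded complex measures on $[0,\infty)$, normed by total variation. Let $\mathcal B_1$ be the set of completely monotone $g$ with $g(0)=1$ and $g'(0)=-1$. These are the Laplace transforms of probability measures $\nu$ with mean one, and we write $g\sim\nu$. Put $\sigma^2=g''(0)-1$ and $\mathcal B_2=\{g\in\mathcal B_1:\sigma<\infty\}$. For $g\in\Wip$ and $\alpha>0$, let $\Err_\alpha(g,n)\in[0,\infty]$ be the least constant such that
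\begin{equation}\label{defE}
\|g^n(tA/n)x-e^{-tA}x\|\le \Err_\alpha(g,n)\,M t^\alpha\|A^\alpha x\|
\end{equation}
for all bounded $C_0$-semigroups on Banach spaces, all $t>0$ and all $x\in\dom(A^\alpha)$. Here $M=\sup_{t\ge0}\|e^{-tA}\|$. The main theorem of \cite{GKT}, Theorem 1.1 there, says that
\begin{equation}\label{old1}
\Err_\alpha(g,n)\le 4\,(\sigma^2/n)^{\alpha/2},\qquad g\in\mathcal B_2,\quad 0<\alpha\le2,
\end{equation}
where $4$ can be replaced by $1$ if $\alpha=1$ and by $1/2$ if $\alpha=2$. For $g\in\mathcal B_1$, \cite[Corollary 4.2]{GKT} gives
\begin{equation}\label{old2}
\Err_\alpha(g,n)=O\big((1+g'(1/n))^{\alpha/2}\big),\qquad 0<\alpha\le1 .
\end{equation}
Later work has sharpened the theory for rational $g$, on Hilbert spaces \cite{GT2} and for holomorphic semigroups \cite{BGT}. As far as we know, \eqref{old1} and \eqref{old2} have not been improved. We find the best constant in \eqref{old1}, show that \eqref{old2} does not give the right order, and determine the right order for every $g$.

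Let $g\in\mathcal B_1$, $g\sim\nu$, $g\not\equiv e^{-z}$. Put $m(u)=\min(u^2,|u|)$ and $k_\alpha(s)=s^{\alpha-1}1_{(0,\infty)}(s)/\Gamma(\alpha)$. Define $b_n>0$ and a function $F_\alpha$ on $\R$ by
\begin{equation}\label{defb}
\int m\Big(\frac{u-1}{b_n}\Big)\nu(du)=\frac1n,\qquad
F_\alpha(s)=\int k_\alpha(s+1-u)\,\nu(du)-k_\alpha(s).
\end{equation}
Then $b_n\to\infty$ and $b_n/n\to0$.

\begin{thm}\label{T1}
There are absolute constants $c,C>0$ with the following property. Let $g\in\mathcal B_1$, $g\not\equiv e^{-z}$, $\alpha\in(0,2]$ and $n\in\N$, and put
\[
R_\alpha(g,n)=\Big(\frac{b_n}{n}\Big)^\alpha+n^{1-\alpha}\int_{|s|>b_n}|F_\alpha(s)|\,ds .
\]
Then $\Err_\alpha(g,n)\le CR_\alpha(g,n)$. If $\alpha\ge1$ or $b_n\ge1$, then
\begin{equation}\label{two}
cR_\alpha(g,n)\le\Err_\alpha(g,n)\le CR_\alpha(g,n).
\end{equation}
If $\alpha\le1$, then $\Err_\alpha(g,n)\le7(b_n/n)^\alpha$.
\end{thm}

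\begin{cor}\label{C1}
Let $g\in\mathcal B_1$, $0<\gamma\le1$ and $0<\alpha<1+\gamma$. Then
\[
\Err_\alpha(g,n)=O\big(n^{-\alpha\gamma/(1+\gamma)}\big)
\iff g(s)-e^{-s}=O(s^{1+\gamma}),\quad s\to0+ .
\]
In particular, for any $\alpha\in(0,2]$, one has $\Err_\alpha(g,n)=O(n^{-\alpha/2})$ if and only if $g\in\mathcal B_2$.
\end{cor}

For instance, let $g''(s)=O(s^{\gamma-1})$ with $\gamma<1$. Then \eqref{old2} gives the rate $n^{-\alpha\gamma/2}$ for $\alpha\le1$, whereas Corollary \ref{C1} gives $n^{-\alpha\gamma/(1+\gamma)}$ for $\alpha<1+\gamma$. At $\alpha=1+\gamma$ the answer depends on cancellation in $F_\alpha$; see Example \ref{ex}.

The next theorem gives the sharp form of \eqref{old1}. For $0<p<1$ and $q=1-p$ put
\[
\Phi_\alpha(p)=\begin{cases}
p^\alpha+pq^\alpha-p,&0<\alpha\le1,\\
pq^\alpha\big(1-p^{1/(\alpha-1)}\big)^{1-\alpha},&1<\alpha<2,
\end{cases}
\]
and let
\[
K_\alpha=\frac{2}{\Gamma(1+\alpha)}\max_{0<p<1}\frac{\Phi_\alpha(p)}{(pq)^{\alpha/2}} .
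\]

\begin{thm}\label{T2}
Let $\alpha\in(0,2)$. For all $g\in\mathcal B_2$ and $n\in\N$,
\[
\Err_\alpha(g,n)\le K_\alpha(\sigma^2/n)^{\alpha/2}.
\]
Equality holds for $n=1$ and Kendall's function $g(z)=p+qe^{-z/q}$, where $p$ is a maximiser above. Moreover, for each $g\in\mathcal B_2$,
\[
\lim_{n\to\infty}n^{\alpha/2}\Err_\alpha(g,n)=\sigma^\alpha\int_\R|\E k_\alpha(s-U)-k_\alpha(s)|\,ds,
\]
where $U$ is a standard normal random variable.
\end{thm}

One has $K_\alpha\le2/\Gamma(1+\alpha)<2.26$, $K_1=1$ and $K_{3/2}=2^{9/4}/(3\sqrt\pi)\approx0.89$. Thus $K_\alpha$ is the best constant valid for all $g$ and $n$. We do not determine the best constant for a fixed $n\ge2$.

A two-sided estimate holds even without positivity, although it is less explicit. Let $\mathcal W$ be the algebra of functions $h(z)=\int_\R e^{-zs}\mu(ds)$, $z\in i\R$, with $\|h\|=|\mu|(\R)<\infty$. For $0<\tau\le\infty$ define
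\[
\|f\|_{[\tau]}=\inf\{\|h\|:h\in\mathcal W,\ h(iy)=f(iy)\text{ for }0<|y|<\tau\},
\]
where $\inf\emptyset=\infty$. For $g\in\Wip$ with $g(0)=1$ put
\[
\Delta^g_\alpha(z)=\frac{g(z)-e^{-z}}{z^\alpha},\qquad
\tau_n=\sup\{\tau>0:\|g-e^{-z}\|_{[\tau]}\le1/n\}.
\]

\begin{thm}\label{T3}
Let $g\in\Wip$, $g(0)=1$, $\alpha>0$ and $n\in\N$. Then, with constants depending only on $\alpha$,
\[
\Err_\alpha(g,n)\asymp n^{1-\alpha}\|\Delta_\alpha^g\|_{[\tau_n]}+n^{-\alpha}\|(\tau_n+z)^{-\alpha}g^n\|_{\Wip}.
\]
The second term, read as $0$ if $\tau_n=\infty$, is at most $C_\alpha\|g^n\|_{\Wip}$ times the first.
\end{thm}

The two terms measure consistency and stability, respectively. If the powers of $g$ are bounded in $\Wip$, then the error of $n$ steps is determined by the error of one step at low frequencies. This applies to all $g\in\mathcal B_1$, including the case $\alpha<1$, $b_n<1$ excluded from \eqref{two}.

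For holomorphic semigroups the rate is given by a single value of $g$.

\begin{thm}\label{T4}
For $g\in\mathcal B_1$ let $\varepsilon_n(g)=g^n(1/n)-e^{-1}$.
\begin{itemize}
\item[(i)] Let $(e^{-tA})_{t\ge0}$ be a sectorially bounded holomorphic $C_0$-semigroup, and let $M_\beta=\sup_{t>0}\|t^\beta A^\beta e^{-tA}\|$. For all $g\in\mathcal B_1$, $\alpha\in[0,1]$, $x\in\dom(A^\alpha)$, $t>0$ and $n\in\N$,
\[
\|g^n(tA/n)x-e^{-tA}x\|\le15(6M_0+M_{1-\alpha}+M_{2-\alpha})\,\varepsilon_n(g)\,t^\alpha\|A^\alpha x\|.
\]
\item[(ii)] For every bounded $C_0$-semigroup and every $x\notin\ker A$ there are $t_0,c>0$ such that
\[
\|g^n(t_0A/n)x-e^{-t_0A}x\|\ge c\,\varepsilon_n(g),\qquad g\in\mathcal B_1,\quad n\in\N .
\]
\end{itemize}
\end{thm}

Since $\varepsilon_n(g)\le n(g(1/n)-e^{-1/n})\to0$, part (i) gives convergence in operator norm for every $g\in\mathcal B_1$. For $g\in\mathcal B_2$ one has $\varepsilon_n(g)\le\sigma^2/(2n)$, and we recover the rate of \cite[Theorem 1.3]{GKT}.

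The constants in the inequalities of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} do not depend on $g$, so these inequalities also cover the families $(g_t)_{t>0}$ of \cite{GKT}. In Section \ref{higher} we find the best constant in the second order formula of \cite{GKT} on $\dom(A^3)$ as well.

The reduction to the norm of $\Delta_\alpha^g$ comes from \cite{HK,BT,GT,GKT}. The sequence $b_n$ is Klass's $K$-function \cite{Kl}. Theorem \ref{T2} uses the decomposition into two-point laws familiar from the Skorokhod embedding \cite{Ka}. Local multiplier norms and local inversion are classical tools for lower bounds in approximation theory; see \cite{BTW,Sh}. Theorem \ref{T4}(ii) uses a variant of the parabola method of Baj\v sanski and Bojani\'c \cite{BB}.

We write $\R_+=[0,\infty)$ and $\C_+=\{z:\operatorname{Re}z>0\}$, and $\|\cdot\|_r$ is the norm of $L^r(\R)$. The relation $a\asymp b$ means that each of $a,b\in[0,\infty]$ is bounded by a constant multiple of the other. Unless indicated otherwise, $c$ and $C$ denote positive absolute constants, and $C_\alpha$ depends only on $\alpha$.

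\section{Preliminaries and further notation}

Restriction to $i\R$ embeds $\Wip$ isometrically in $\mathcal W$. We denote both norms by $\|\cdot\|$ and give them the value $\infty$ outside the algebra. They are invariant under the dilations $f\mapsto f(a\,\cdot)$, $a>0$.

If $f\in\Wip$ is the Laplace transform of $\mu$, the Hille--Phillips calculus defines $f(A)x=\int e^{-sA}x\,\mu(ds)$, so that $\|f(A)\|\le M\|f\|$. By the binomial series,
\[
\rho_\alpha(z):=\Big(\frac z{1+z}\Big)^\alpha=\big(1-(1+z)^{-1}\big)^\alpha\in\Wip,\qquad\alpha>0.
\]
The relation $A^\alpha x=y$ is equivalent to $\rho_\alpha(A)x=(1+A)^{-\alpha}y$, and $(tA)^\alpha=t^\alpha A^\alpha$. If both $f$ and $z^{-\alpha}f$ belong to $\Wip$, then
\begin{equation}\label{prod}
f(A)x=(z^{-\alpha}f)(A)A^\alpha x,\qquad x\in\dom(A^\alpha).
\end{equation}
For these facts, and for the finiteness of $M_\beta$ in the holomorphic case, see \cite[Chapters 1 and 3]{Ha} and \cite[Section 2]{GKT}.

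Put $g_n(z)=g^n(z/n)$. If $g\in\mathcal B_1$, $g\sim\nu$, let $\xi,\xi_1,\xi_2,\dots$ be independent identically distributed random variables such that $1+\xi$ has law $\nu$, and let $S_n=\xi_1+\dots+\xi_n$. Then $\xi\ge-1$, $\E\xi=0$, $\E\xi^2=\sigma^2$, and $g_n\in\mathcal B_1$ corresponds to the law of $1+S_n/n$.

For a centred random variable $Z$ and $\alpha\in(0,2]$ define
\[
F_\alpha[Z](s)=\E k_\alpha(s-Z)-k_\alpha(s),\qquad N_\alpha(Z)=\|F_\alpha[Z]\|_1 .
\]
The function $F_\alpha[Z]$ is locally integrable, $F_\alpha=F_\alpha[\xi]$, and $N_\alpha(aZ)=a^\alpha N_\alpha(Z)$ for $a>0$. Since $\Delta^{g_n}_\alpha$ is the Laplace transform of $F_\alpha[S_n/n](\cdot-1)$,
\begin{equation}\label{norm}
\|\Delta_\alpha^{g_n}\|=n^{-\alpha}N_\alpha(S_n).
\end{equation}
Jensen's inequality and direct integration give, as in \cite[Section 3]{GKT},
\begin{equation}\label{N2}
F_2[Z]\ge0,\qquad N_2(Z)=\tfrac12\E Z^2 .
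\end{equation}
For $\alpha\le1$ the function $k_\alpha$ is non-increasing on $(0,\infty)$, and therefore
\begin{equation}\label{shift}
\|k_\alpha(\cdot-u)-k_\alpha\|_1\le\frac{2|u|^\alpha}{\Gamma(1+\alpha)}\le2.26\,|u|^\alpha,\qquad 0<\alpha\le1 .
\end{equation}

Let $Q(b)=\E\, m(\xi/b)$. If $g\not\equiv e^{-z}$, then $Q$ is continuous and decreases strictly from $\infty$ to $0$. So the equation $Q(b_n)=1/n$ in \eqref{defb} has a unique solution, and $b_n\uparrow\infty$. As $b\to\infty$ we have $bQ(b)\downarrow0$ and $b^2Q(b)\uparrow\sigma^2$. In particular $b_n/n=b_nQ(b_n)\to0$, and $b_n/n\le\E|\xi|\le2$.

Finally, let $\varphi(u)=e^{-u}-1+u$. The function $\varphi(u)/u^2$ decreases on $\R$, and $\varphi(u)/u$ increases to $1$ on $(0,\infty)$. Hence $e^{-1}m\le\varphi\le m$ on $[-1,\infty)$. Since $e^sg(s)-1=\E\varphi(s\xi)$, we obtain
\begin{equation}\label{Qg}
e^{-1}Q(1/s)\le e^sg(s)-1\le Q(1/s),\qquad0<s\le1 .
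\end{equation}

\section{Some classes of Laplace transforms and their estimates}

\subsection{Estimates of functions from $\mathcal B_1$}

Throughout this subsection $g\in\mathcal B_1$ and $g\not\equiv e^{-z}$. We first show that, up to an error of order $b_n^\alpha$, the kernel for $n$ steps is $n$ times the tail of the kernel for one step.

\begin{prop}\label{lin}
For all $\alpha\in(0,2]$ and $n\in\N$,
\[
\big\|F_\alpha[S_n]-n1_{\{|s|>b_n\}}F_\alpha[\xi]\big\|_1\le Cb_n^\alpha .
\]
\end{prop}

\begin{proof}
We shall use only that $\E\xi=0$ and $Q(b_n)=1/n$. Replacing $\xi$ by $\xi/b_n$, we may thus assume that $b_n=1$, so that $\E\,m(\xi)=1/n$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put $f_0=\chi k_\alpha$ and $f_1=(1-\chi)k_\alpha$. Uniformly in $\alpha\in(0,2]$,
\begin{equation}\label{f01}
\|f_0\|_1\le C,\qquad\|f_1^{(j)}\|_1\le C,\quad j=2,3,4.
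\end{equation}
Indeed, $\|f_0\|_1\le1/\Gamma(1+\alpha)$, the derivatives in question are uniformly bounded on $[0,1]$, and $\int_1^\infty|k_\alpha^{(j)}|\le|k_\alpha^{(j-1)}(1)|$ for $j\ge2$. By \eqref{f01}, the functions $f_1'$, $f_1''$, $f_1'''$ are bounded by $C$.

Let $Pf=\E f(\cdot-\xi)$ and $D=P-I$. For smooth $f$ of at most linear growth, $Df=\E[f(\cdot-\xi)-f+\xi f']$. For $r=1,\infty$, Taylor's formula therefore gives
\[
\|Df\|_r\le\E\min\big(2|\xi|\,\|f'\|_r,\tfrac12\xi^2\|f''\|_r\big)\le\frac2n\big(\|f'\|_r+\|f''\|_r\big).
\]
Apply this once with $r=\infty$ and twice with $r=1$, using $(Df_1)^{(j)}=D(f_1^{(j)})$ for $j=1,2$. We get
\begin{equation}\label{DD}
\|Df_1\|_\infty\le C/n,\qquad\|D^2f_1\|_1\le C/n^2 .
\end{equation}
Now $F_\alpha[S_n]=(P^n-I)(f_0+f_1)$, the operator $P$ is a contraction on $L^1(\R)$, and
\[
P^n-I-nD=\sum_{j=0}^{n-2}(n-1-j)P^jD^2 .
\]
Consequently,
\[
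\|F_\alpha[S_n]-nDf_1\|_1\le2\|f_0\|_1+\tfrac12n^2\|D^2f_1\|_1\le C .
\]

It remains to compare $Df_1$ with $1_{\{|s|>1\}}F_\alpha[\xi]$. By \eqref{DD}, $\int_{-1}^1|Df_1|\le C/n$. For $|s|>1$ we have $F_\alpha[\xi](s)-Df_1(s)=\E f_0(s-\xi)$, and $f_0(s-\xi)=0$ unless $|\xi|>1/2$. Hence
\[
\int_{|s|>1}|F_\alpha[\xi]-Df_1|\le\|f_0\|_1\,\Prob(|\xi|>1/2)\le4\|f_0\|_1/n .\qedhere
\]
\end{proof}

The first assertion of the next lemma is due to Klass \cite{Kl}, with better constants. We include a short proof.

\begin{lemma}\label{klass}
One has $b_n/7\le\E|S_n|\le3b_n$. If $b_n\ge1$, then
\begin{equation}\label{PZ}
\Prob(S_n\le-b_n/28)\ge c .
\end{equation}
If $\alpha\in(0,2]$, and $\alpha\ge1$ or $b_n\ge1$, then $N_\alpha(S_n)\ge cb_n^\alpha$.
\end{lemma}

\begin{proof}
Split each $\xi_j$ at the level $b_n$ and centre both parts. This gives
\[
\E|S_n|\le\big(n\E[\xi^2;|\xi|\le b_n]\big)^{1/2}+2n\E[|\xi|;|\xi|>b_n]\le3b_n .
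\]
Let $V=(\sum_{j=1}^n\xi_j^2)^{1/2}$, $V'=(\sum_{j=2}^n\xi_j^2)^{1/2}$ and $v=\E V$. Symmetrisation and Khinchin's inequality give $\E|S_n|\ge v/(2\sqrt3)$. We have $V\le|\xi_1|+V'$ and $\E V'\le v$. So, with $0/0=0$, Jensen's inequality in the variable $V'$ yields
\[
v=n\E\frac{\xi_1^2}{V}\ge n\E\frac{\xi^2}{|\xi|+v}\ge\frac{nv}2Q(v)\ge nvQ(2v).
\]
Thus $2v\ge b_n$, and $\E|S_n|\ge b_n/7$.

Put $Y=\max(-S_n,0)/b_n$. Since $S_n$ is centred, $\E Y\ge1/14$. If $b_n\ge1$, then \eqref{Qg} gives $\E e^{-S_n/b_n}\le(1+1/n)^n\le e$. Hence $\E Y^2\le2e$, and \eqref{PZ} follows from the Paley--Zygmund inequality. Finally,
\begin{equation}\label{neg}
N_\alpha(S_n)\ge\int_{-\infty}^0\E k_\alpha(s-S_n)\,ds=\frac{b_n^\alpha\,\E Y^\alpha}{\Gamma(1+\alpha)} .
\end{equation}
Here $\E Y^\alpha\ge c$, by Jensen's inequality if $\alpha\ge1$ and by \eqref{PZ} if $b_n\ge1$.
\end{proof}

\subsection{Estimates of functions from $\mathcal B_2$ and sharp constants}

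\begin{prop}\label{sharp}
Let $\alpha\in(0,2)$. Every centred $Z$ with finite variance satisfies $N_\alpha(Z)\le K_\alpha(\E Z^2)^{\alpha/2}$. Equality holds if $\Prob(Z=-q)=p$ and $\Prob(Z=p)=q$, where $p$ is a maximiser in the definition of $K_\alpha$.
\end{prop}

\begin{proof}
First let $Z$ have this two-point law, with arbitrary $p\in(0,1)$. Then $\E Z^2=pq$, and
\[
F(s):=F_\alpha[Z](s)=pk_\alpha(s+q)+qk_\alpha(s-p)-k_\alpha(s)
\]
has the primitive
\[
\Psi(s)=\frac{p(s+q)_+^\alpha+q(s-p)_+^\alpha-s_+^\alpha}{\Gamma(1+\alpha)} .
\]
This primitive vanishes for $s\le-q$, and $\Psi(s)=O(s^{\alpha-2})\to0$ as $s\to\infty$.

Let $\alpha\le1$. Then $F\ge0$ on $(-\infty,0)$, $F<0$ on $(0,p)$, and, by convexity, $F\ge0$ on $(p,\infty)$. Therefore
\[
N_\alpha(Z)=2(\Psi(0)-\Psi(p))=\frac{2\Phi_\alpha(p)}{\Gamma(1+\alpha)} .
\]

Let $1<\alpha<2$, and put $r=p^{1/(\alpha-1)}<p$ and $s_0=qr/(1-r)<p$. Then $F\ge0$ on $(-\infty,s_0]$, $F\le0$ on $[s_0,p]$, and, by concavity, $F\le0$ on $(p,\infty)$. Since $p(s_0+q)^{\alpha-1}=s_0^{\alpha-1}$,
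\[
N_\alpha(Z)=2\Psi(s_0)=\frac{2qs_0^{\alpha-1}}{\Gamma(1+\alpha)}=\frac{2\Phi_\alpha(p)}{\Gamma(1+\alpha)} .
\]

In the first case $\Phi_\alpha(p)\le qp^\alpha+pq^\alpha\le(2pq)^\alpha$, and in the second $\Phi_\alpha(p)\le pq$. So $\Phi_\alpha(p)(pq)^{-\alpha/2}$ is at most $1$ and tends to $0$ at both endpoints, and its maximum exists. By homogeneity, the proposition holds for all centred two-point laws.

Now let $Z\not\equiv0$ be centred, with law $\mu$. For $a,b>0$ let $\mu_{a,b}$ be the centred law on $\{-a,b\}$; its variance is $ab$. Put
\[
\pi(da,db)=\frac{a+b}{\E Z_+}\,\mu(-da)\,\mu(db),\qquad a,b>0.
\]
Since $\E Z_+=\E Z_-$, we have $\mu=\mu(\{0\})\delta_0+\int\mu_{a,b}\,d\pi$. In particular, $\pi$ has mass at most $1$, and $\int ab\,d\pi=\E Z^2$. The function $F_\alpha[Z]$ depends affinely on the law of $Z$ and vanishes for $\delta_0$. The triangle inequality and H\"older's inequality now give
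\[
N_\alpha(Z)\le K_\alpha\int(ab)^{\alpha/2}\,d\pi\le K_\alpha(\E Z^2)^{\alpha/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{clt}
Let $0<\sigma<\infty$, $U_n=S_n/(\sigma\sqrt n)$ and $\alpha\in(0,2)$. Then $N_\alpha(U_n)\to N_\alpha(U)$, where $U$ is standard normal.
\end{lemma}

\begin{proof}
By the central limit theorem and uniform integrability, $F_2[U_n]\to F_2[U]$ pointwise. By \eqref{N2} and Scheff\'e's lemma, the convergence also holds in $L^1(\R)$.

Given $\epsilon>0$, cut off near zero to write $k_\alpha=f_0+f_1$, where $\|f_0\|_1<\epsilon$, and $f_1$ is smooth, vanishes on $(-\infty,0]$ and has $f_1''\in L^1(\R)$. Then $f_1=f_1''*k_2$, so
\[
\|F_\alpha[U_n]-F_\alpha[U]\|_1\le2\epsilon+\|f_1''\|_1\|F_2[U_n]-F_2[U]\|_1 .
\]
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Estimates of functions without positivity}

The functions with $\|f\|_{[\tau]}<\infty$ form a unital Banach algebra, a quotient of $\mathcal W$, on which multiplication by $e^{\pm z}$ is isometric. Fix a smooth function $v$ on $i\R$ with $v(z)=1$ for $|z|\le1/2$ and $v(z)=0$ for $|z|\ge1$, and put $v_\tau=v(\cdot/\tau)$. For $\tau<\infty$ and $\beta\ge0$,
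\begin{equation}\label{loc}
\|v_\tau f\|\le\|v\|\,\|f\|_{[\tau]},\qquad\|z^\beta\|_{[\tau]}=\kappa_\beta\tau^\beta,\quad0<\kappa_\beta<\infty .
\end{equation}
Here $\kappa_\beta$ is finite because $z^\beta=\rho_\beta(z)(1+z)^\beta$ and the last factor is smooth.

\begin{lemma}\label{cont}
\textup{(i)} If $f\in\mathcal W$ and $f(0)=0$, then $\tau\mapsto\|f\|_{[\tau]}$ is non-decreasing and continuous on $(0,\infty]$, and tends to $0$ as $\tau\to0$.

\textup{(ii)} If $f\in\Wip$ and $\alpha>0$, then $\|z^{-\alpha}f\|_{\Wip}=\|z^{-\alpha}f\|_{[\infty]}$.
\end{lemma}

\begin{proof}
(i) Monotonicity is clear. For $\tau<R$ we have $\|f\|_{[\tau]}=\|(fv_{2R})(\tau\,\cdot)\|_{[1]}$. The function $fv_{2R}$ is the transform of an $L^1$ function, and dilations act continuously on $L^1(\R)$. This gives continuity on $(0,\infty)$.

Let $f$ and $v$ be the transforms of $\mu$ and of $V\in L^1(\R)$. Since $\mu(\R)=0$,
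\[
\|f\|_{[\tau]}\le\|fv_{2\tau}\|\le\int\|V(\cdot-2\tau s)-V\|_1\,|\mu|(ds)\to0,\qquad\tau\to0 .
\]
The Fej\'er multiplier $(1-|z|/\tau)_+$ has norm one, so $\|(1-|z|/\tau)_+f\|\le\|f\|_{[\tau]}\le\|f\|$. The Fej\'er means of $\mu$ converge to $\mu$ in the weak$^*$ topology, which gives continuity at $\infty$.

(ii) Suppose that $z^{-\alpha}f$ agrees on $i\R\setminus\{0\}$ with the transform $h$ of a bounded measure $\mu$ on $\R$. For an integer $j>\alpha$,
\[
\rho_jh=(1+z)^{-\alpha}\rho_{j-\alpha}f\qquad\text{on }i\R,
\]
and the right side belongs to $\Wip$. Multiplying by $(1+z)^j$, we see that the distribution $\mu^{(j)}$ is supported in $\R_+$. So $\mu$ is a polynomial on $(-\infty,0)$, and it vanishes there because it is a bounded measure. Thus $h\in\Wip$, the displayed identity extends to $\C_+$, and $h=z^{-\alpha}f$ there. The converse is immediate.
\end{proof}

\begin{prop}\label{gen}
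Let $g\in\Wip$, $g(0)=1$, $\alpha>0$ and $n\in\N$. Put $\tau=\tau_n$ and
\[
L=n\|\Delta_\alpha^g\|_{[\tau]},\qquad B=\|(\tau+z)^{-\alpha}g^n\|,
\]
with $B=0$ if $\tau=\infty$. Then $n^\alpha\|\Delta_\alpha^{g_n}\|\asymp L+B$, with constants depending only on $\alpha$, and $B\le\kappa_\alpha\|g^n\|L$.
\end{prop}

\begin{proof}
Put $u=e^zg-1\in\mathcal W$ and $H=((1+u)^n-1)z^{-\alpha}$. By dilation and Lemma \ref{cont}(ii), $n^\alpha\|\Delta_\alpha^{g_n}\|=\|H\|$. By Lemma \ref{cont}(i), $\tau>0$ and $n\|u\|_{[\tau]}\le1$, with equality if $\tau<\infty$. Write
\[
(1+u)^n-1=nuW,\qquad W=1+\frac1n\sum_{j=2}^n\binom nju^{j-1}.
\]
Then $\|W-1\|_{[\tau]}\le\sum_{j\ge2}1/j!=e-2<1$. So $W$ is invertible in the quotient algebra, and
\begin{equation}\label{inv}
(3-e)L\le\|H\|_{[\tau]}\le(e-1)L .
\end{equation}
This settles the case $\tau=\infty$.

Let $\tau<\infty$. By \eqref{loc}, $1=n\|u\|_{[\tau]}\le\kappa_\alpha\tau^\alpha L$, that is,
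\[
\|(\tau+z)^{-\alpha}\|=\tau^{-\alpha}\le\kappa_\alpha L .
\]
This gives the stated bound for $B$. It also shows that the norm of
\[
H_1:=\rho_\alpha(\cdot/\tau)H=(e^{nz}g^n-1)(\tau+z)^{-\alpha}
\]
differs from $B$ by at most $\kappa_\alpha L$. Since $\|H_1\|\le\|\rho_\alpha\|\,\|H\|$, it follows from \eqref{inv} that $L+B\le C_\alpha\|H\|$.

Conversely, $\psi=(1-v)/\rho_\alpha$ belongs to $\mathcal W$, because $\psi-1$ and its derivative are square integrable on $i\R$. As $H=v_\tau H+\psi(\cdot/\tau)H_1$, we get from \eqref{loc} and \eqref{inv} that
\[
\|H\|\le(e-1)\|v\|L+\|\psi\|(B+\kappa_\alpha L).\qedhere
\]
\end{proof}

\section{Approximation of bounded $C_0$-semigroups}

\subsection{First order approximations}

The passage from functions to operators loses nothing.

\begin{prop}\label{trans}
For all $g\in\Wip$, $\alpha>0$ and $n\in\N$, one has $\Err_\alpha(g,n)=\|\Delta_\alpha^{g_n}\|$.
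\end{prop}

\begin{proof}
The inequality ``$\le$'' follows from \eqref{prod}, applied to $tA$.

For the converse, let $g_n-e^{-z}$ be the Laplace transform of $\mu$, so that $\|\Delta_\alpha^{g_n}\|=\|\mu*k_\alpha\|_1$. Consider the left shift $e^{-tA}y=y(\cdot+t)$ on the space $C_0(\R_+)$ of continuous functions vanishing at infinity. Here $M=1$. Let $y$ have compact support, so that $e^{-sA}y=0$ for large $s$, and put
\[
x=\int_0^\infty k_\alpha(s)e^{-sA}y\,ds .
\]
If $\rho_\alpha$ is the Laplace transform of $\eta$, then $(\eta*k_\alpha)(s)=e^{-s}k_\alpha(s)$. By Fubini's theorem, $\rho_\alpha(A)x=(1+A)^{-\alpha}y$, that is, $A^\alpha x=y$. In the same way,
\[
\big(g_n(A)x-e^{-A}x\big)(0)=\int_0^\infty(\mu*k_\alpha)(s)\,y(s)\,ds .
\]
Take the supremum over all such $y$ with $\|y\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
Theorem \ref{T3} follows from Propositions \ref{trans} and \ref{gen}. For $g\in\mathcal B_1$, Proposition \ref{trans} and \eqref{norm} give
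\[
\Err_\alpha(g,n)=n^{-\alpha}N_\alpha(S_n).
\]
So Theorem \ref{T2} follows from Proposition \ref{sharp} and Lemma \ref{clt}. For the case of equality, note that $q\xi$ has the extremal two-point law when $g$ is Kendall's function.

Let $J=n\int_{|s|>b_n}|F_\alpha|$. By Proposition \ref{lin},
\[
N_\alpha(S_n)\le J+Cb_n^\alpha,\qquad J\le N_\alpha(S_n)+Cb_n^\alpha .
\]
The first inequality is the upper bound in Theorem \ref{T1}. The second, together with $N_\alpha(S_n)\ge cb_n^\alpha$ from Lemma \ref{klass}, gives the lower bound. If $\alpha\le1$, then \eqref{shift} and Lemma \ref{klass} yield $N_\alpha(S_n)\le2.26\,(\E|S_n|)^\alpha\le7b_n^\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We may assume that $g\not\equiv e^{-z}$. By \eqref{Qg}, the condition on $g$ means that $Q(r)=O(r^{-1-\gamma})$ as $r\to\infty$. Since $Q$ is monotone, this is equivalent to $b_n=O(n^{1/(1+\gamma)})$. So Theorem \ref{T1} gives necessity, and also sufficiency when $\alpha\le1$.

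Let $1<\alpha<1+\gamma$ and $h_u=k_\alpha(\cdot-u)-k_\alpha+uk_\alpha'$, so that $F_\alpha=\E h_\xi$. The functions $h_{\pm1}$ are integrable, hence $\|h_u\|_1\le C_\alpha|u|^\alpha$. If $|u|\le b/2$, Taylor's formula gives $\int_{|s|>b}|h_u|\le C_\alpha u^2b^{\alpha-2}$. Thus, for all $u\in\R$ and $b>0$,
\[
\int_{|s|>b}|h_u|\le C_\alpha u^2\max(b,|u|)^{\alpha-2}\le C_\alpha\int_b^\infty r^{\alpha-1}m(u/r)\,dr .
\]
For $r\ge b_n$ we have $nQ(r)\le\min(1,Knr^{-1-\gamma})$, with $K$ depending on $g$. Therefore
\[
n\int_{|s|>b_n}|F_\alpha|\le C_\alpha\int_0^\infty r^{\alpha-1}\min(1,Knr^{-1-\gamma})\,dr=O\big(n^{\alpha/(1+\gamma)}\big),
\]
and Theorem \ref{T1} applies.

For $\alpha<2$, the last assertion is the case $\gamma=1$, because $r^2Q(r)\to\sigma^2$. For $\alpha=2$ it follows from \eqref{N2}, which gives $\Err_2(g,n)=\sigma^2/(2n)$.
\end{proof}

The next statement allows any real order of accuracy $\gamma$. For rational $g$, such rates go back to \cite{BT,Ko}.

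\begin{cor}\label{order}
Let $g\in\Wip$ satisfy $\sup_n\|g^n\|<\infty$, and let $\gamma>0$. Suppose that $\Delta^g_{1+\gamma}$ agrees, on a punctured neighbourhood of $0$ in $i\R$, with some $h\in\mathcal W$ such that $h(0)\ne0$. Then, for large $n$ and with constants depending on $g$ and $\alpha$,
\[
\Err_\alpha(g,n)\asymp n^{-\alpha\gamma/(1+\gamma)},\qquad0<\alpha\le1+\gamma .
\]
If $\alpha>1+\gamma$, then $\Err_\alpha(g,n)=\infty$.
\end{cor}

\begin{proof}
By Lemma \ref{cont}, $\|h-h(0)\|_{[\tau]}\le|h(0)|/2$ for small $\tau$. For these $\tau$, \eqref{loc} gives $\|\Delta_\alpha^g\|_{[\tau]}\asymp\tau^{1+\gamma-\alpha}$ whenever $0\le\alpha\le1+\gamma$. The case $\alpha=0$ shows that $\tau_n\asymp n^{-1/(1+\gamma)}$. If $\alpha>1+\gamma$, then $\Delta_\alpha^g$ is unbounded near zero. Both assertions now follow from Theorem \ref{T3}.
\end{proof}

\begin{example}\label{ex}
Let $0<\gamma<1$ and $\beta=1+\gamma$. Both functions below belong to $\mathcal B_1$, satisfy $g(s)-e^{-s}\asymp s^\beta$ near zero, and have $\int s^\beta\nu(ds)=\infty$. They behave differently on $\dom(A^\beta)$.

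(a) Let $\nu=(1-\gamma)\delta_0+\gamma(1+\gamma)(1+s)^{-2-\gamma}ds$, the example of \cite[Section 3.1]{GKT}. Then $\Delta_2^g$ is the Laplace transform of $(1+s)^{-\gamma}-(1-s)_+$, which differs from $s^{-\gamma}$ by an integrable function. So $\Delta_\beta^g=\Gamma(1-\gamma)+z^{1-\gamma}w$ with $w\in\Wip$. By Corollary \ref{order}, $\Err_\alpha(g,n)\asymp n^{-\alpha\gamma/(1+\gamma)}$ for all $\alpha\le\beta$, including $\alpha=\beta$.

(b) Let $\nu=a_0\delta_0+a\sum_{j\ge0}2^{-j\beta}\delta_{2^j}$, where $a=1-2^{-\gamma}$ and $a_0>0$ makes the total mass one. As $s\to0+$,
\[
\Delta_\beta^g(s)=a\sum_{j\in\mathbb Z}(2^js)^{-\beta}\varphi(2^js)+O(s^{2-\beta}).
\]
The sum is a positive continuous periodic function of $\log s$. It is not constant, since its Fourier coefficients are non-zero multiples of the numbers $\Gamma(-\beta+2\pi il/\log2)$, $l\in\mathbb Z$. Hence $\Delta^{g_n}_\beta(s)=(n^{1-\beta}+o(1))\Delta_\beta^g(s/n)$ has no limit at zero, and $\Err_\beta(g,n)=\infty$ for all $n$.
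\end{example}

\begin{remark}
When $\Err_\alpha(g,n)=\infty$, it is natural to replace $t^\alpha\|A^\alpha x\|$ in \eqref{defE} by $\|(1+tA)^\alpha x\|$. Since $\|f(A)\|=\|f\|$ for the left shift, the least constant then becomes $\|(g_n-e^{-z})(1+z)^{-\alpha}\|$, which is finite. Under the assumptions of \eqref{two}, it satisfies \eqref{two} with $k_\alpha(s)$ replaced by $e^{-s/n}k_\alpha(s)$ in \eqref{defb}.

Two points of the proof change. First, after scaling, the kernel in Proposition \ref{lin} is $e^{-\lambda s}k_\alpha(s)$ with $\lambda=b_n/n\le2$. The bounds \eqref{f01} remain valid by Leibniz's rule, since $k_\alpha(s)\le Cs$ and $|k_\alpha'(s)|\le C$ for $s\ge1$, while $\int_0^\infty\lambda e^{-\lambda s}ds=\int_0^\infty\lambda^2se^{-\lambda s}ds=1$. Secondly, \eqref{neg} loses at most a factor $e$, because $S_n\ge-n$.
\end{remark}

\subsection{Higher order approximations}\label{higher}

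In \cite[Theorem 1.2]{GKT} a second order formula with rate $n^{-3/2}$ on $\dom(A^3)$ is proved under the assumption $g''''(0)<\infty$. Its optimality is shown for Euler's formula in \cite[Section 4.3]{GKT}, where the general case is left open. Taylor's formula, used in the manner of \cite{Pf}, gives the exact constant.

\begin{prop}
Let $g\in\mathcal B_2$. The least $\Lambda_n$ such that
\[
\Big\|g^n(tA/n)x-e^{-tA}x-\frac{\sigma^2t^2}{2n}e^{-tA}A^2x\Big\|\le\Lambda_nMt^3\|A^3x\|
\]
for all bounded $C_0$-semigroups, $t>0$ and $x\in\dom(A^3)$ is $\Lambda_n=\E|S_n|^3/(6n^3)$. It is finite if and only if $|g'''(0)|<\infty$, and
\[
\frac{\sigma^3}{6n^{3/2}}\le\Lambda_n\le\frac{\sigma^3}{3n^{3/2}}+\frac{\E|\xi|^3}{6n^2}.
\]
\end{prop}

\begin{proof}
We may take $t=1$. With $Z=S_n/n$, the vector on the left equals
\[
-\frac12\,\E\int_0^Z(Z-s)^2e^{-(1+s)A}A^3x\,ds .
\]
So $\Lambda_n\le\E|Z|^3/6$. For the left shift, $-A^3x$ can be any compactly supported $y\in C_0(\R_+)$. Evaluate at $0$, and let $y(s)\operatorname{sgn}(s-1)\ge0$ increase to $1$ for $s\ne1$. This gives the reverse inequality.

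By Jensen's inequality, $\E|S_n|^3\ge\max(\sigma^3n^{3/2},\E|\xi|^3)$. From $|a+u|^3\le|a|^3+3a|a|u+3|a|u^2+|u|^3$ we get
\[
\E|S_{j+1}|^3\le\E|S_j|^3+3\sigma^3\sqrt j+\E|\xi|^3 .
\]
Summation gives $\E|S_n|^3\le2\sigma^3n^{3/2}+n\E|\xi|^3$.
\end{proof}

\subsection{Optimality for individual $C_0$-semigroups}

The lower bounds above are realised by the left shift. The term $(b_n/n)^\alpha$ is also forced by the spectral condition used in \cite[Section 4.3]{GKT}. So for $\alpha\le1$ the rate in Theorem \ref{T1} is optimal even for unitary groups.

\begin{prop}
Let $-A$ generate a bounded $C_0$-semigroup, and suppose that $\{|s|:s\in\R,\ is\in\sigma(A)\}=\R_+$. Let $g\in\mathcal B_1$, $g\not\equiv e^{-z}$, $b_n\ge1$, $\alpha\in(0,2]$ and $t>0$. Then there is $x\in\dom(A^\alpha)$ such that
\[
\|g^n(tA/n)x-e^{-tA}x\|\ge c\,(tb_n/n)^\alpha\|A^\alpha x\|>0 .
\]
\end{prop}

\begin{proof}
Combine \eqref{PZ} with the truncation inequality
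\[
\Prob(|S_n|\ge2/r)\le\frac1r\int_{-r}^r(1-\E e^{isS_n})\,ds,\qquad r=56/b_n .
\]
We obtain $s\in(0,56/b_n]$ with $|g^n(\pm is)-e^{\mp ins}|\ge c$. One of the points $\lambda=\pm ins/t$ lies on the boundary of $\sigma(A)$. So there are unit vectors $y_j\in\dom(A)$ with $(A-\lambda)y_j\to0$. Then $e^{-uA}y_j-e^{-u\lambda}y_j\to0$ for each $u\ge0$, and hence $f(A)y_j-f(\lambda)y_j\to0$ for each $f\in\Wip$. For $x_j=(1+A)^{-\alpha}y_j$ it follows that
\[
\frac{\|g_n(tA)x_j-e^{-tA}x_j\|}{\|A^\alpha x_j\|}\to\frac{|g_n(t\lambda)-e^{-t\lambda}|}{|\lambda|^\alpha}\ge c\Big(\frac{tb_n}{56n}\Big)^\alpha .\qedhere
\]
\end{proof}

\section{Approximation of bounded holomorphic $C_0$-semigroups}

Let $g\in\mathcal B_1$ and $Z=S_n/n$. Applying \eqref{Qg} to $g_n$, with $s=1$, we obtain
\begin{equation}\label{eps}
e\,\varepsilon_n(g)\le\E\,m(Z)\le e^2\varepsilon_n(g).
\end{equation}

\subsection{First order approximations}

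\begin{proof}[Proof of Theorem \ref{T4}\textup{(i)}]
Put $f(s)=e^{-stA}x$, $a=t^\alpha\|A^\alpha x\|$ and
\[
R(u)=f(1+u)-f(1)-uf'(1),\qquad u\ge-1 .
\]
Since $\E Z=0$, we have $g^n(tA/n)x-e^{-tA}x=\E R(Z)$. Moreover,
\[
\|f'(1)\|\le M_{1-\alpha}a,\qquad\|f''(s)\|\le M_{2-\alpha}s^{\alpha-2}a,
\]
and $\|f(1+u)-f(1)\|\le3M_0|u|^\alpha a$. The last bound is trivial for $\alpha=0$, and otherwise follows from \eqref{prod} and \eqref{shift}.

If $|u|\le1/2$, then Taylor's formula gives $\|R(u)\|\le2M_{2-\alpha}m(u)a$. If $|u|>1/2$, then $|u|^\alpha\le4m(u)$ and $|u|\le2m(u)$, so that $\|R(u)\|\le(12M_0+2M_{1-\alpha})m(u)a$. Hence
\[
\|\E R(Z)\|\le2(6M_0+M_{1-\alpha}+M_{2-\alpha})\,a\,\E\,m(Z).
\]
It remains to use \eqref{eps} and $2e^2<15$.
\end{proof}

\subsection{Optimality for individual orbits}

\begin{proof}[Proof of Theorem \ref{T4}\textup{(ii)}]
The orbit of $x$ is not constant. So there are a functional $x^*$ of norm one and $t_1>0$ such that $f(t)=\operatorname{Re}\langle e^{-tA}x,x^*\rangle$ satisfies $f(t_1)>f(0)$. Choose $\eta>0$ with $f(t_1)-\eta\sqrt{t_1}>f(0)$. Since $f$ is bounded and continuous, $f(t)-\eta\sqrt t$ attains its maximum on $\R_+$ at some $t_0>0$. Thus
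\[
f(t_0)-f(t_0y)\ge\eta\sqrt{t_0}\,(1-\sqrt y),\qquad y\ge0 .
\]
Put $Y=1+Z$. As $\E Y=1$, we have $2\E(1-\sqrt Y)=\E(1-\sqrt Y)^2$. Considering $y\le2$ and $y\ge2$ separately, we see that $(1-\sqrt y)^2\ge m(y-1)/6$. Therefore, by \eqref{eps},
\begin{align*}
\|g^n(t_0A/n)x-e^{-t_0A}x\|&\ge f(t_0)-\E f(t_0Y)\\
&\ge\frac{\eta\sqrt{t_0}}{12}\,\E\,m(Z)\ge\frac{e\eta\sqrt{t_0}}{12}\,\varepsilon_n(g).
\end{align*}
The numbers $\eta$ and $t_0$ depend on neither $g$ nor $n$.
\end{proof}

Together, the two parts show that for every sectorially bounded holomorphic $C_0$-semigroup and every $x\notin\ker A$,
\[
\sup_{t>0}\|g^n(tA/n)x-e^{-tA}x\|\asymp g^n(1/n)-e^{-1},\qquad g\in\mathcal B_1,\quad n\in\N,
\]
with constants depending only on $A$ and $x$.

\end{document}
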